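\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\m}[1]{{\mathbf{\uppercase{#1}}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\let\phi=\varphi

\begin{document}

\title[Wiegold dichotomy without cube terms]{Growth Rates of Finite Algebras:\\
\vspace{2mm} {\normalsize\rm Wiegold dichotomy without cube terms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{08A30 (08A40, 05B35)}
\keywords{Growth rate, Wiegold dichotomy, perfect algebra,
generating set, direct power}

\begin{abstract}
Let $d_{\m a}(n)$ be the least number of generators of $\m a^n$.
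Kearnes, Kiss and Szendrei proved that this function is logarithmic or
linear when $\m a$ is a finite algebra with a cube term.
We show that the gap between these rates is present in every finite
algebra, up to a factor $(\log n)^{o(1)}$. If $|A|=q>1$, then either
$d_{\m a}(n)=(\log n)^{1+o(1)}$, or $d_{\m a}(n)\geq (n-2)/(q-1)-1$ for
all $n$. A variant of perfectness decides which case occurs.
\end{abstract}

\maketitle

\section{Introduction}\label{intro_sec}

The \emph{growth rate} of an algebra $\m a$ is the function $d_{\m a}$
whose value at $n$ is the least number of elements that generate
$\m a^n$. For a nontrivial finite algebra it lies between a logarithmic
and an exponential function, and one would like to know which rates in
this range occur.

Wiegold \cite{wiegold1} showed that nontrivial finite groups have only
two: $\Theta(\log n)$ for perfect groups and $\Theta(n)$ for the others.
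Quick and Ru\v skuc \cite{quick_ruskuc} obtained the same dichotomy for
rings, modules and other classical structures. The most general form
known to us is due to Kearnes, Kiss and Szendrei \cite{paper2}.
It concerns algebras with a \emph{$k$-cube term}, that is, a term $F$
satisfying $k$ identities $F(\ldots)\approx x$ whose arguments are the
variables $x$ and $y$, such that each argument position holds $y$ in at
least one identity. They proved that if $\m a$ has such a term and
$\m a^k$ is finitely generated, then $d_{\m a}(n)\in O(\log n)$ when
$\m a$ is perfect (has no nontrivial abelian quotient) and
$d_{\m a}(n)\in O(n)$ otherwise. For nontrivial finite $\m a$ both
bounds give the exact order of growth.

Without a cube term the linear upper bound fails, since finite algebras
can have polynomial growth of any degree, or exponential growth
\cite{paper1}. Zhuk \cite{zhuk} proved that nothing lies between
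polynomial and exponential growth. The corresponding question at the
lower end, whether a finite algebra can have a growth rate that is
neither $O(\log n)$ nor $\Omega(n)$, is raised in \cite{paper1}.
We know of no earlier result that excludes any rate in this interval for
finite algebras in general.

In this paper we prove a dichotomy with no hypothesis on the terms of
$\m a$. Perfectness cannot be the dividing line here: the two-element
semilattice is perfect, and its growth rate is $n+1$. We replace it by
the following condition. Let $k\geq 2$. Call $\m a$ \emph{$k$-perfect}
if, for every finite nonempty set $Z$, the algebra $\m a^{Z^k}$ of all
functions $Z^k\to A$ is generated by the functions that are independent
of at least one of their $k$ variables. For instance, when $k=|Z|=2$
this asks that $\m a^4$ be generated by the matrices
\[
\begin{pmatrix}a&a\\b&b\end{pmatrix}
\qquad\text{and}\qquad
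\begin{pmatrix}a&b\\a&b\end{pmatrix}
\qquad(a,b\in A),
\]
which are familiar from the definition of the commutator $[1,1]$.
Call $\m a$ \emph{cube-perfect} if it is $k$-perfect for some $k$.

Our main result, Theorem~\ref{main}, says that every finite algebra
$\m a$ with $q>1$ elements satisfies
\[
\begin{array}{ll}
d_{\m a}(n)=(\log n)^{1+o(1)} &\text{if $\m a$ is cube-perfect,}\\[2mm]
d_{\m a}(n)\geq \dfrac{n-2}{q-1}-1\ \text{ for all $n$} &\text{if it is not.}
\end{array}
\]
Thus no finite algebra grows like $n/\log n$, $\sqrt n$, or
$(\log n)^{1.01}$. Moreover, a single power with few enough generators
forces almost logarithmic growth. For $q\geq 3$ the slope $1/(q-1)$
cannot be raised above $1/(q-2)$. For finite algebras with a cube term,
cube-perfect means the same as perfect, and there the bound $O(\log n)$
of \cite{paper2} is sharper than ours. We do not decide whether the
$o(1)$ can be removed in general. So the question from \cite{paper1} is
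settled up to a factor $(\log n)^{o(1)}$, but not completely.

The proof does not use maximal subalgebras or commutator theory.
In Section~\ref{small_sec} we show that a linear dependence among the
coordinates of one generating set makes $\m a$ cube-perfect. The first
step there is a version of the collapsibility argument of Chen
\cite{chen} and of the pointed cube term argument of \cite{paper1}.
Cube-perfectness easily gives $d_{\m a}(n)\in O((\log n)^{k-1})$.
To bring the exponent down to $1+o(1)$ we solve, in
Section~\ref{comb_sec}, a generation problem for products of vector
spaces over fields of different characteristics. The problem is related
to the failure of tensor products for matroids \cite{lasvergnas}, and
the dependence of rank on the characteristic has been exploited in a
similar spirit by Lubetzky and Stav \cite{lubetzky_stav}. Our use of
spheres comes from the constructions of Behrend \cite{behrend}, Ruzsa and
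Szemer\'edi \cite{rs}, and Alon, Moitra and Sudakov \cite{ams}.
Section~\ref{upper_sec} derives the upper bound, and
Section~\ref{main_sec} puts the two halves together.

\section{Preliminaries}\label{prelim_sec}

Signatures are arbitrary, and logarithms are to base $2$ unless
indicated otherwise. For a finite nonempty set $Y$, we view the elements
of $\m a^Y$ as functions $Y\to A$. We write $1_U$ for the indicator
function of a set $U$, and $\delta_a$ for $1_{\{a\}}$. The function
$d_{\m a}$ is nondecreasing, because smaller powers are quotients of
larger ones. We need two facts from \cite[Sections 2.2 and 3.1]{paper1}.

\begin{thm}\label{known}
\leavevmode
\begin{enumerate}
\item If $\m a$ is finite and $|A|=q>1$, then $d_{\m a}(n)\geq\log_q n$.
\item For every finite partial algebra with more than one element, there
is a total algebra with one more element and the same growth rate.
\end{enumerate}
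\end{thm}

The following notion is used throughout. A map $\psi$ \emph{factors
through} $\phi$ if $\psi=h\circ\phi$ for some $h$.

\begin{df}
Let $R$ be a subuniverse of $\m a^Y$, and let $\phi\colon Y\to Z$ be a
map to a finite set. We say that $R$ \emph{resolves} $\phi$ if
$f\circ\phi\in R$ for every $f\colon Z\to A$. It resolves a list of maps
$\phi_1,\ldots,\phi_j$ if it resolves the single map
$y\mapsto(\phi_1(y),\ldots,\phi_j(y))$.
\end{df}

In particular, $R=A^Y$ exactly when $R$ resolves the identity map.

\begin{lm}\label{basic}
Let $R$ be a subuniverse of $\m a^Y$, and let $\phi\colon Y\to Z$.
\begin{enumerate}
\item If $R$ resolves $\phi$, then it resolves every map that factors
through $\phi$.
\item If $G$ generates $\m a^Z$ and $\gamma\circ\phi\in R$ for all
$\gamma\in G$, then $R$ resolves $\phi$.
\item If $\phi$ takes at most $n$ values, then $R$ together with at most
$d_{\m a}(n)$ further elements generates a subuniverse that resolves
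$\phi$.
\item If $\m a$ is $k$-perfect and $R$ resolves every list of $k-1$ of
the maps $\phi_1,\ldots,\phi_k$, then $R$ resolves the whole list.
\end{enumerate}
\end{lm}

\begin{proof}
Item (1) is clear. Item (2) holds because $\{f: f\circ\phi\in R\}$ is a
subuniverse of $\m a^Z$. For (3), replace $Z$ by the image of $\phi$ and
apply (2). For (4), give the $\phi_i$ a common codomain $Z$, and apply
(2) to the generating set of $\m a^{Z^k}$ from the definition of
$k$-perfectness.
\end{proof}

\section{Consequences of one small generating set}\label{small_sec}

In this section $\m a$ is finite, $|A|=q>1$, and
$G=\{\gamma_1,\ldots,\gamma_g\}$ generates $\m a^X$ for a set $X$ with
\begin{equation}\label{hyp}
|X|>g(q-1)+q+1.
\end{equation}
Note that $g\geq 1$, since the diagonal of $\m a^X$ is a proper
subuniverse. Our goal is to show that $\m a$ is cube-perfect.

Set aside $q$ distinct points $w_a\in X$ $(a\in A)$, and let $X'$ be the
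rest of $X$. Consider the equations
\begin{equation}\label{dependence}
\sum_{x\in X',\ \gamma(x)=a}\lambda(x)=0\qquad(\gamma\in G,\ a\in A).
\end{equation}
They are equivalent to a system of $g(q-1)+1$ equations, namely
$\sum_x\lambda(x)=0$ and $q-1$ equations for each $\gamma$.
By (\ref{hyp}) there is a nonzero solution $\lambda\colon X'\to\Z$, and we
fix one whose values have greatest common divisor $1$. Choose $x_0$ with
$\lambda(x_0)>0$, and put $X^-=\{x:\lambda(x)<0\}$.
By (\ref{dependence}),
\begin{equation}\label{repeat}
\gamma(x_0)\in\gamma(X^-)\qquad\text{for every }\gamma\in G.
\end{equation}

We shall use $G$ in just one way. By Lemma~\ref{basic}(2), a function
$u$ belongs to a subuniverse $R\leq\m a^Y$ whenever it factors through a
map $\phi\colon Y\to X$ such that $\gamma\circ\phi\in R$ for all
$\gamma\in G$.

Let $\mathcal S$ be a family of pairwise disjoint nonempty subsets of
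$Y$. Call $u\in A^Y$ \emph{$\mathcal S$-measurable} if it is constant on
each member of $\mathcal S$ and on $Y\setminus\bigcup\mathcal S$.
Say that $R$ \emph{resolves} $\mathcal S$ if it contains all such
functions. Put $r=gq$.

\begin{lm}\label{few}
If a subuniverse $R\leq\m a^Y$ resolves every subfamily of $\mathcal S$
with at most $r$ members, then it resolves $\mathcal S$.
\end{lm}

\begin{proof}
We use induction on $|\mathcal S|$, and may assume that
$|\mathcal S|>r$. Let $u$ be $\mathcal S$-measurable. There are distinct
members $S_1,\ldots,S_g$ on which $u$ has the same value.
By (\ref{repeat}), choose $x_i\in X^-$ with
$\gamma_i(x_i)=\gamma_i(x_0)$. Let $\phi$ send $S_i$ to $x_i$, send
$Y\setminus\bigcup\mathcal S$ to $x_0$, and send every other $y$ to
$w_{u(y)}$. Then $u$ factors through $\phi$. Each $\gamma_i\circ\phi$ is
$(\mathcal S\setminus\{S_i\})$-measurable, so it lies in $R$ by
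induction. Hence $u\in R$.
\end{proof}

\begin{lm}\label{balanced}
There is an integer $m\geq 1$ with the following property. Let $Y$ be the
disjoint union of finite sets $P$, $P'$, $W$ with $|P|=|P'|=m$, and let
$p\in P$. Call $u\in A^Y$ \emph{balanced} if it takes each value equally
often on $P$ and on $P'$. If a subuniverse $R\leq\m a^Y$ contains all
balanced functions, then it contains every function that is constant on
$(P\cup P')\setminus\{p\}$.
\end{lm}

\begin{proof}
For the moment let $m$ be arbitrary. The \emph{excess} of $u$ is the
function
\[
a\mapsto |u^{-1}(a)\cap P|-|u^{-1}(a)\cap P'|\qquad(a\in A),
\]
and its excess on a subset of $Y$ is defined in the same way.
Say that $u$ has \emph{type} $(c,\ell)$ if there are $a,b\in A$, possibly
equal, such that $u$ has excess $c(\delta_a-\delta_b)$ and takes each of
the values $a,b$ at least $\ell$ times on $P$ and at least $\ell$ times
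on $P'$. Call $c\in\Z$ \emph{good} if there is an $\ell$, independent of
$m$, $W$ and $R$, such that $R$ must contain all functions of type
$(c,\ell)$. The integer $0$ is good.

Suppose that $c$ is good, with witness $\ell$, and let $x\in X'$.
We show that $c+\lambda(x)$ is good, with witness
$\ell'=\ell+\sum_{z}|\lambda(z)|$. Let $u$ have type
$(c+\lambda(x),\ell')$, with values $a,b$. Choose disjoint sets $Y_z$
$(z\in X')$ of size $|\lambda(z)|$, inside $P$ if $\lambda(z)>0$ and
inside $P'$ if $\lambda(z)<0$, such that $u$ equals $a$ on $Y_x$ and $b$
on the other $Y_z$. On their union $Y_0$ the excess of $u$ is
$\lambda(x)(\delta_a-\delta_b)$, so outside $Y_0$ it is
$c(\delta_a-\delta_b)$.

Let $\phi$ send $Y_z$ to $z$, and send $y\notin Y_0$ to $w_{u(y)}$.
Then $u$ factors through $\phi$. For $\gamma\in G$, the function
$\gamma\circ\phi$ has excess zero on $Y_0$, by (\ref{dependence}).
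Outside $Y_0$ it equals $h\circ u$, where $h(a')=\gamma(w_{a'})$.
Thus it has type $(c,\ell)$, with values $h(a),h(b)$, and lies in $R$.
Hence $u\in R$.

The same argument applied to $-\lambda$ shows that $c-\lambda(x)$ is
good. Since the values of $\lambda$ generate $\Z$, the integer $1$ is
good. Let $\ell$ be a witness, and put $m=\ell|X^-|+1$.

Now let $u$ be constant on $(P\cup P')\setminus\{p\}$. Choose $p'\in P'$
and $x'\in X^-$. Let $\phi$ send $p$ to $x_0$, send $p'$ to $x'$, and send
$y\in W$ to $w_{u(y)}$. Let it map each of $P\setminus\{p\}$ and
$P'\setminus\{p'\}$ to $X^-$, taking every value exactly $\ell$ times.
Then $u$ factors through $\phi$. For $\gamma\in G$, the function
$\gamma\circ\phi$ has excess $\delta_{\gamma(x_0)}-\delta_{\gamma(x')}$,
and by (\ref{repeat}) it has type $(1,\ell)$. Hence $u\in R$.
\end{proof}

\begin{thm}\label{small}
If $|A|=q>1$ and $n>d_{\m a}(n)(q-1)+q+1$ for some $n$, then $\m a$ is
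cube-perfect.
\end{thm}

\begin{proof}
The hypothesis provides $X$ and $G$ satisfying (\ref{hyp}). Take $r$ and
$m$ as above, and put $t=2m+1$ and $e=r(r+t)$. Let $Y=\{0,1\}^D$, with
$D$ arbitrary, and let $R\leq\m a^Y$ be generated by the functions that
depend on at most $e$ coordinates. A \emph{subcube of codimension $c$}
is a subset of $Y$ obtained by fixing $c$ coordinates.

\begin{clm}
$R$ resolves every family $\mathcal S$ of at most $r$ pairwise disjoint
subcubes.
\end{clm}

We use induction on the \emph{weight}
$\sum_{Q\in\mathcal S}(r+1)^{\operatorname{codim}Q}$. If all codimensions
are less than $r+t$, then the $\mathcal S$-measurable functions depend on
at most $e$ coordinates, and we are done. So suppose that
$Q\in\mathcal S$ has codimension $c\geq r+t$.

For each other member of $\mathcal S$, choose a coordinate that it and
$Q$ fix at different values. Then choose $t$ further coordinates fixed by
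$Q$, and name them $y_1,\ldots,y_m,z_0,z_1,\ldots,z_m$. For a set $I$ of
these $t$ coordinates, let $Q(I)$ be obtained from $Q$ by flipping the
coordinates in the symmetric difference of $I$ and $\{y_1\}$. The
subcubes $Q(I)$ are disjoint from each other and from the other members
of $\mathcal S$, and $Q(y_1)=Q$. If $I$ and $I'$ differ in one element,
then $Q(I)\cup Q(I')$ is a subcube of codimension $c-1$.

For $1\leq i,l\leq m$, define the pairwise disjoint sets
\[
P_i=Q(y_i),\qquad
P'_l=Q(z_l,z_0)\cup\bigcup_{i'=1}^m
\bigl(Q(y_{i'},z_l)\cup Q(y_{i'},z_l,z_0)\bigr).
\]
Every union $P_i\cup P'_l$ can be partitioned into subcubes of
codimension $c-1$, namely
\begin{gather*}
Q(y_i)\cup Q(y_i,z_l),\qquad Q(z_l,z_0)\cup Q(y_i,z_l,z_0),\\
Q(y_{i'},z_l)\cup Q(y_{i'},z_l,z_0)\quad(i'\neq i).
\end{gather*}
Put $P=\{P_1,\ldots,P_m\}$ and $P'=\{P'_1,\ldots,P'_m\}$. Let $W$ consist
of the members of $\mathcal S\setminus\{Q\}$ and one more set, containing
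all remaining points of $Y$. Let $\psi\colon Y\to P\cup P'\cup W$ send
each point to the set that contains it.

Suppose that $u\colon P\cup P'\cup W\to A$ is balanced. Match $P$ with
$P'$ so that matched members have the same value, and partition each
matched union as above. This shows that $u\circ\psi$ is
$\mathcal S'$-measurable, where $\mathcal S'$ arises from $\mathcal S$ by
replacing $Q$ with some subcubes of codimension $c-1$. As
$r(r+1)^{c-1}<(r+1)^c$, every subfamily of $\mathcal S'$ with at most $r$
members has smaller weight than $\mathcal S$. By induction and
Lemma~\ref{few}, $u\circ\psi\in R$.

Now apply Lemma~\ref{balanced} to the subuniverse
$\{u: u\circ\psi\in R\}$, with $p=P_1$. It follows that $u\circ\psi\in R$
whenever $u$ is constant on $(P\cup P')\setminus\{P_1\}$. Every
$\mathcal S$-measurable function has this form, so the claim is proved.

\medskip

Singletons are subcubes, so the claim and Lemma~\ref{few} give $R=A^Y$.
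Let $k=e+1$. Any finite set $Z$ embeds in some $\{0,1\}^\ell$, and then
$Z^k\subseteq\{0,1\}^{k\ell}$. Restriction to $Z^k$ is a surjective
homomorphism of powers of $\m a$. It takes a function of at most $e$
coordinates to a function of at most $k-1$ of the $k$ variables.
Hence $\m a$ is $k$-perfect.
\end{proof}

\section{A generation problem for products of vector spaces}\label{comb_sec}

The upper bound rests on a problem that does not involve $\m a$.
Let $M_1,\ldots,M_j$ be vector spaces, possibly over different fields.
Call a set $\mathcal K\subseteq M_1\times\cdots\times M_j$ \emph{closed}
if, whenever all entries but the $i$-th are fixed, the $i$-th entries
that complete them to a member of $\mathcal K$ form a subspace of $M_i$.
Write $\cl(S)$ for the least closed set containing $S$. If all $M_i$ have
dimension $K$, how small can a set be whose closure is the whole product?

Over a single field the answer is $K^j$, because a smaller set lies in
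the zero set of a nonzero multilinear form, and this zero set is closed.
Mixing characteristics changes the answer drastically.

\begin{thm}\label{comb}
For every $j\geq 1$ and $\varepsilon>0$ there are arbitrarily large $K$,
and finite fields $F_1,\ldots,F_j$, such that
$F_1^K\times\cdots\times F_j^K$ is the closure of a set of at most
$K^{1+\varepsilon}$ tuples.
\end{thm}

We use the following observations without further comment. A closed set
contains every tuple with a zero entry. If it contains a product of sets,
then it contains the product of their spans. Fixing some entries in a
closed set leaves a closed set. The preimage of a closed set under a
product of linear maps is closed.

For the induction we need a more precise statement. Fix distinct primes
$p_1,\ldots,p_j$ and a further prime $N$. Let $F_i$ be a finite field of
characteristic $p_i$ with a primitive $N$-th root of unity $\zeta_i$.
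For $t\geq 0$ put $H=(\Z/N\Z)^t$ and
\[
\mathcal M_t=F_1^H\times\cdots\times F_j^H.
\]
The group $H$ acts on $\mathcal M_t$ by translating all $j$ functions
simultaneously. In this section, constants implied by $O$ may depend on
the primes and the fields, but not on $t$.

\begin{thm}\label{orbits}
There is a constant $C\geq 1$, depending only on $p_1,\ldots,p_j$, such
that $\mathcal M_t$ is the closure of a union of $O(C^t)$ orbits of $H$.
\end{thm}

Theorem~\ref{comb} follows by choosing $N$ with $N^\varepsilon>C$ and
taking $K=N^t$ with $t$ large. We prove Theorem~\ref{orbits} by induction
on $j$. For $j=1$ the orbit of $\delta_0$ suffices. For the rest of the
section, let $j\geq 2$, and assume that the theorem holds for
$p_2,\ldots,p_j$ with constant $C_0$.

We first treat the case where most tuples of basis vectors are given in
advance. Put
\[
\Delta=\{(\delta_{a_1},\ldots,\delta_{a_j}): a_1+\cdots+a_j\neq 0\},
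\qquad \lb S\rb=\cl(S\cup\Delta).
\]
Multiply members of $\mathcal M_t$ entrywise, using the pointwise product
of functions. Multiplication by a fixed tuple $u$ is a product of linear
maps, and it sends $\Delta$ into $\cl(\Delta)$. Therefore
$u\lb S\rb\subseteq\lb uS\rb$. Applying this twice gives
\begin{equation}\label{product}
\lb S\rb\,\lb S'\rb\subseteq\lb SS'\rb.
\end{equation}

For $\alpha\in H$ let $\chi_{i,\alpha}\in F_i^H$ be the character
$a\mapsto\zeta_i^{\alpha\cdot a}$. For
$\alpha=(\alpha_1,\ldots,\alpha_j)\in H^j$ put
$\chi_\alpha=(\chi_{1,\alpha_1},\ldots,\chi_{j,\alpha_j})$, so that
$\chi_{\alpha+\beta}=\chi_\alpha\chi_\beta$. If $L$ is a subspace of $H$,
then the $\chi_{i,\alpha}$ with $\alpha\in L$ span the functions that are
constant on the cosets of $L^\perp$.

Fix an integer $e$ with $2^{e-1}\geq p_1$. The next lemma is where the
difference of characteristics is used.

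\begin{lm}\label{pair}
Let $2\leq i\leq j$, and let $L$ be the sum of finitely many subspaces
$L_b\leq H$. Let $S$ consist of those $\chi_\alpha$, $\alpha\in L^j$, for
which $\alpha_i=0$ and $\alpha_1$ lies in a sum of fewer than $e$ of the
$L_b$. Then $\chi_\alpha\in\lb S\rb$ for all $\alpha\in L^j$.
\end{lm}

\begin{proof}
We may assume that $i=2$. It suffices to show that $\lb S\rb$ contains
every tuple of indicator functions of cosets of $L^\perp$. Fix cosets
$c_l+L^\perp$ for $l\geq 3$, and put $c=-\sum_{l\geq 3}c_l$.
Let $\mathcal K$ be the closed set of pairs $(f_1,f_2)$ that, followed by
the indicator functions of these cosets, give a member of $\lb S\rb$.

Let $U$ and $U'$ be unions of cosets of $L^\perp$. Since
$\Delta\subseteq\lb S\rb$, we have
\begin{equation}\label{off}
(1_U,1_{U'})\in\mathcal K\quad\text{if }U'\cap(c-U)=\emptyset.
\end{equation}
Adding or subtracting such pairs, we find that
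\[
(1_U,1)\in\mathcal K\iff(1_U,1_{c-U})\in\mathcal K
\iff(1,1_{c-U})\in\mathcal K.
\]
Call $U$ \emph{good} if these conditions hold. By the first condition,
$U$ is good if $1_U$ is a linear combination over $F_1$ of indicator
functions of good sets. By the third, the same is true over $F_2$.

Fix $a\in H$, and let $U_b=a+L_b^\perp$. We claim that every intersection
of sets $U_b$ is good. For fewer than $e$ sets, including the empty
intersection $H$, this follows from the definition of $S$. An
intersection of $e$ or more sets can be written as
$V_1\cap\cdots\cap V_e$ by dividing the sets into $e$ nonempty groups.
By induction on the number of sets, every intersection of fewer than $e$
of the $V_l$ is good.

Choose a set $E\subseteq\{0,1\}^e$ of $p_1$ points, each having an even
number of zeros. The multilinear integer polynomial representing $1_E$
has coefficient $p_1$ at $x_1\cdots x_e$. Let $V$ be the preimage of $E$
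under $(1_{V_1},\ldots,1_{V_e})\colon H\to\{0,1\}^e$. Then
\[
1_V-p_1\,1_{V_1\cap\cdots\cap V_e}
\]
is an integer combination of indicator functions of good sets. Reading
this in $F_1$ shows that $V$ is good. Reading it in $F_2$, where $p_1$ is
invertible, then shows that $V_1\cap\cdots\cap V_e$ is good.

In particular, $a+L^\perp=\bigcap_b U_b$ is good. Together with
(\ref{off}), this shows that $(1_U,1_{U'})\in\mathcal K$ for all cosets
$U,U'$ of $L^\perp$.
\end{proof}

\begin{lm}\label{latin}
There is a constant $C_1$, depending only on $p_1,\ldots,p_j$, such that
$\mathcal M_t=\lb S\rb$ for some set $S$ of size $O(C_1^t)$.
\end{lm}

\begin{proof}
An \emph{$s$-family} is a set
\[
\{u\chi_{\omega(x)}: x\in(\Z/N\Z)^s\},
\]
where $u\in\mathcal M_t$ and $\omega=(\omega_1,\ldots,\omega_j)$ is a
linear map into $H^j$. The map need not be injective. Let $\nu(s)$ be the
least number such that every $s$-family lies in $\lb S\rb$ for some $S$
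with $|S|\leq\nu(s)$. Clearly $\nu(s)\leq N^s$.

Put $m=(j-1)je$. For $s\geq 2m^2$ put $\sigma=\lceil s/m\rceil$ and
\[
s'=(m-1)\sigma\leq\Bigl(1-\frac1{2m}\Bigr)s.
\]
We shall prove that
\begin{equation}\label{recursion}
\nu(s)\leq E\,C_0^{\,s}\,\nu(s'),
\end{equation}
with a constant $E$ independent of $s$ and $t$. Since
$u\lb S\rb\subseteq\lb uS\rb$, it is enough to consider an $s$-family in
which all entries of $u$ are the constant function $1$.

Write $(\Z/N\Z)^s$ as a direct sum of $m$ subspaces of dimension at most
$\sigma$, and write $x=x_1+\cdots+x_m$ accordingly. Partition
$\{1,\ldots,m\}$ into sets $I_2,\ldots,I_j$ of size $je$. For a given
$x$, let $L_b$ be the span of $\omega_1(x_b),\ldots,\omega_j(x_b)$.
Then
\[
\chi_{\omega(x)}=\prod_{i=2}^j\chi_{\omega(\sum_{b\in I_i}x_b)}.
\]
Apply Lemma~\ref{pair} to the factor with index $i$, using this $i$ and
the spaces $L_b$ $(b\in I_i)$. By (\ref{product}), $\chi_{\omega(x)}$
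lies in $\lb S_x\rb$, where $S_x$ consists of tuples $\chi_\beta$ with the
following properties: $\beta_1$ lies in a sum of at most $(j-1)(e-1)$ of
the $L_b$, and $\beta_l\in\sum_{b\notin I_l}L_b$ for $l\geq 2$.

For each such $\beta$ we may write
\[
\beta_l=\sum_{b=1}^m\sum_{v=1}^j\kappa_{lbv}\,\omega_v(x_b)
\qquad(1\leq l\leq j),
\]
where the array $\kappa$ over $\Z/N\Z$ involves at most $je-1$ indices
$b$ for $l=1$, and involves no $b\in I_l$ for $l\geq 2$. There are at
most $N^{j^2m}$ such arrays. Fix one, and let $x$ vary. Then $\beta_l$
ranges over a subspace $W_l\leq H$, and
\[
\dim W_1\leq(je-1)\sigma,\qquad
\dim W_l\leq t':=(m-je)\sigma\quad(l\geq 2).
\]
To prove (\ref{recursion}), it now suffices to show that the $\chi_\beta$
with $\beta\in W_1\times\cdots\times W_j$ lie in the closure of a union of
$O(C_0^{t'})$ sets, each of which is an $s'$-family. Indeed $t'\leq s$.

Let $H'=(\Z/N\Z)^{t'}$. For $l\geq 2$ choose a linear surjection
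$\rho_l\colon H'\to W_l$, and define a linear map
$\pi_l\colon F_l^{H'}\to F_l^H$ by
$\pi_l(\delta_h)=\chi_{l,\rho_l(h)}$. It turns translation by $h$ into
multiplication by $\chi_{l,\rho_l(h)}$. By the induction hypothesis on
$j$, the product $F_2^{H'}\times\cdots\times F_j^{H'}$ is the closure of
the orbits of $O(C_0^{t'})$ tuples $(f_2,\ldots,f_j)$. For each of these,
the tuples
\[
\bigl(\chi_{1,\beta_1},\ \pi_2(f_2)\chi_{2,\rho_2(h)},\ \ldots,\
\pi_j(f_j)\chi_{j,\rho_j(h)}\bigr)\qquad(\beta_1\in W_1,\ h\in H')
\]
form an $s'$-family, because $\dim W_1+t'\leq s'$. Let $\mathcal K$ be
the closure of the union of these families. Fix the first entry to be
$\chi_{1,\beta_1}$, and take the preimage of what remains of $\mathcal K$
under $\pi_2\times\cdots\times\pi_j$. This closed set contains all the
chosen orbits, so it contains every $(\delta_{h_2},\ldots,\delta_{h_j})$.
Thus $\mathcal K$ contains all the required $\chi_\beta$, and
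(\ref{recursion}) is proved.

After $O(\log s)$ applications of (\ref{recursion}) the argument of $\nu$
is less than $2m^2$, and the exponents of $C_0$ add up to at most $2ms$.
Hence $\nu(s)\leq s^{O(1)}C_0^{2ms}$ for $s\geq 2m^2$. The tuples
$\chi_\alpha$ $(\alpha\in H^j)$ form a $jt$-family whose closure is
$\mathcal M_t$. So we may take $C_1=2C_0^{2mj}$.
\end{proof}

It remains to do without $\Delta$. We order the tuples of basis vectors
so that, at each step, those already obtained can play its role.

\begin{proof}[Proof of Theorem~\ref{orbits}]
View $H$ inside the torus $\mathbb T=(\mathbb R/N\Z)^t$, with the metric
induced by the Euclidean one. For $a=(a_1,\ldots,a_j)\in H^j$ put
\[
\Phi(a)=\min_{c\in\mathbb T}\ \sum_{i=1}^j\dist(a_i,c)^2.
\]
If $c$ attains this minimum, then
\begin{equation}\label{mean}
jc=a_1+\cdots+a_j.
\end{equation}
To see this, lift $c$ to $\mathbb R^t$, and take lifts of the $a_i$
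nearest to it. The lift of $c$ must be their mean, since otherwise the
mean would give a smaller sum.

The group $\Gamma=\{c\in\mathbb T: jc\in H\}$ contains $H$ with index
$j^t$. Let $\Gamma_0$ be a transversal. Each number $\dist(a,c)^2$ with
$a\in H$ and $c\in\Gamma$ belongs to the set
$\mathcal R=j^{-2}\Z\cap[0,N^2t]$. For $c\in\Gamma_0$ and
$r\in\mathcal R^j$, define the spheres
\[
U_i=\{a\in H:\dist(a,c)^2=r_i\}\qquad(1\leq i\leq j)
\]
and the following product of linear maps on $\mathcal M_t$:
\[
\Lambda_{c,r}(f_1,\ldots,f_j)=
\bigl(1_{U_1}f_1(\,\cdot-jc),\ 1_{U_2}f_2,\ \ldots,\ 1_{U_j}f_j\bigr).
\]
Take $S$ from Lemma~\ref{latin}, and let $B$ be the union of all the sets
$\Lambda_{c,r}(S)$. Then
\[
|B|\leq j^t(j^2N^2t+1)^j|S|=O\bigl((2jC_1)^t\bigr).
\]
Let $\mathcal K$ be the closure of the union of the orbits of the members
of $B$. It is invariant under $H$. We show that it contains
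$\delta_a:=(\delta_{a_1},\ldots,\delta_{a_j})$ for every $a\in H^j$,
which implies that $\mathcal K=\mathcal M_t$.

Suppose not, and choose $a$ with $\delta_a\notin\mathcal K$ and $\Phi(a)$
least. After a translation, the minimum defining $\Phi(a)$ is attained at
some $c\in\Gamma_0$. Put $r_i=\dist(a_i,c)^2$. If
$a'\in U_1\times\cdots\times U_j$ and $\sum a_i'\neq jc$, then by
(\ref{mean}) the point $c$ does not attain the minimum for $a'$.
So $\Phi(a')<\sum r_i=\Phi(a)$, and $\delta_{a'}\in\mathcal K$.

Each member of $\Lambda_{c,r}(\Delta)$ is such a $\delta_{a'}$ or has a
zero entry. Thus $\Lambda_{c,r}$ maps $S\cup\Delta$ into $\mathcal K$,
and therefore maps all of $\lb S\rb=\mathcal M_t$ into $\mathcal K$.
But $\delta_a$ is the image of
$(\delta_{a_1-jc},\delta_{a_2},\ldots,\delta_{a_j})$, a contradiction.
\end{proof}

\section{Growth rates of cube-perfect algebras}\label{upper_sec}

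In this section $\m a$ is $k$-perfect and all of its finite powers are
finitely generated. The algebra itself need not be finite.
Put $T(D)=d_{\m a}(2^D)$ for integers $D\geq 1$. A \emph{$D$-bit map} is
a map that takes at most $2^D$ values. To \emph{adjoin} elements to a
subuniverse is to pass to the subuniverse they generate together with it.

\begin{df}
For $2\leq j\leq k$, let $T_j(D)$ be the least integer with the following
property. Whenever $\phi_1,\ldots,\phi_j$ are $D$-bit maps on a finite set
$Y$, and $R\leq\m a^Y$ resolves every list of $j-1$ of them, one can
adjoin at most $T_j(D)$ elements to $R$ so that the whole list is
resolved.
\end{df}

By Lemma~\ref{basic}, $T_j(D)\leq T(jD)$ and $T_k(D)=0$. Resolving the two
projections of $\{0,1\}^D\times\{0,1\}^D$, first separately and then
together, gives
\begin{equation}\label{halve}
T(2D)\leq 2T(D)+T_2(D).
\end{equation}

\begin{lm}\label{reduce}
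Let $2\leq j<k$ and $\varepsilon>0$. For arbitrarily large $K$ there are
integers $c$ and $s$ such that, for all $D$,
\[
T_j(D)\leq K^{1+\varepsilon}\,T\bigl(\lceil jD/K\rceil+c\bigr)
+s\,T_{j+1}(D).
\]
\end{lm}

\begin{proof}
Take $K$, the fields $F_i$, and a set $B$ of at most $K^{1+\varepsilon}$
tuples from Theorem~\ref{comb}. Let $R$ and $\phi_1,\ldots,\phi_j$ be as
in the definition of $T_j(D)$. Call a list $\theta_1,\ldots,\theta_j$
\emph{subordinate} if $\theta_l$ factors through $\phi_l$ for every $l$.

Suppose that a subuniverse $R'\supseteq R$ resolves two subordinate lists
that differ only in position $i$, where they have $\theta_i$ and
$\theta_i'$. Then $R'$ resolves any $j$ of the $D$-bit maps
$\theta_1,\ldots,\theta_j,\theta_i'$. Indeed, omitting $\theta_i$ or
$\theta'_i$ leaves one of the two lists. Omitting $\theta_l$, $l\neq i$,
leaves maps that factor through the $j-1$ maps $\phi_v$ with $v\neq l$.
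So by adjoining at most $T_{j+1}(D)$ elements we can resolve the
subordinate list that has the pair $(\theta_i,\theta_i')$ in position
$i$. We call this a \emph{merge}.

Put $\ell_i=\lceil D/(K\log|F_i|)\rceil$. The image of $\phi_i$ embeds in
$(F_i^{\ell_i})^K$, so we may write
$\phi_i=(\phi_{i,1},\ldots,\phi_{i,K})$ with
$\phi_{i,a}\colon Y\to F_i^{\ell_i}$. To each
$u=(u_1,\ldots,u_j)\in F_1^K\times\cdots\times F_j^K$ associate the
subordinate list $\phi[u]$ whose $i$-th entry is
\[
\sum_{a=1}^K u_i(a)\,\phi_{i,a}.
\]
As a single map, $\phi[u]$ takes at most $2^{jD/K}\prod_i|F_i|$ values.
With $c=\lceil\sum_i\log|F_i|\rceil$, Lemma~\ref{basic}(3) lets us resolve
$\phi[u]$ for all $u\in B$ by adjoining at most
$K^{1+\varepsilon}T(\lceil jD/K\rceil+c)$ elements.

If $u$ has a zero entry, then $R$ already resolves $\phi[u]$. If
$\phi[u]$ is resolved, it stays so when an entry of $u$ is multiplied by
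a scalar. If $u$ and $u'$ differ in one position and both lists are
resolved, then one merge resolves the list obtained by adding the two
entries in that position. These three rules generate $\cl(B)$, which is
the whole product. Hence at most $\prod_i|F_i|^K$ merges resolve every
$\phi[u]$, and in particular every list
$\phi_{1,a_1},\ldots,\phi_{j,a_j}$. Merging these lists in the first
position, then in the second, and so on, we resolve
$\phi_1,\ldots,\phi_j$ with $K^j-1$ more merges. The total number of
merges is bounded independently of $D$.
\end{proof}

\begin{thm}\label{upper}
If $\m a$ is cube-perfect and all of its finite powers are finitely
generated, then $d_{\m a}(n)\in O((\log n)^\beta)$ for every $\beta>1$.
\end{thm}

\begin{proof}
Fix $\beta>1$, and let $M(D)$ be the largest of $1$ and the numbers
$T(D')/(D')^\beta$ with $1\leq D'\leq D$. This function is nondecreasing.
We first show, by downward induction on $j$, that
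\begin{equation}\label{littleo}
T_j(D)=o\bigl(D^\beta M(D)\bigr)\qquad(2\leq j\leq k).
\end{equation}
This is clear for $j=k$. For $j<k$, choose $0<\varepsilon<\beta-1$, and
take $K\geq 2j$ from Lemma~\ref{reduce}. For large $D$ we have
$\lceil jD/K\rceil+c\leq 2jD/K\leq D$. The lemma and the induction
hypothesis therefore give
\[
\limsup_{D\to\infty}\frac{T_j(D)}{D^\beta M(D)}
\leq(2j)^\beta K^{1+\varepsilon-\beta}.
\]
As $K$ can be arbitrarily large, (\ref{littleo}) follows.

Now put $D_1=\lceil D/2\rceil$. By (\ref{halve}) and (\ref{littleo}),
\[
T(D)\leq T(2D_1)\leq(2+o(1))\,D_1^\beta M(D_1).
\]
Since $2\cdot 2^{-\beta}<1$, the right side is at most $D^\beta M(D-1)$
for all large $D$. So $M$ is eventually constant, and
$T(D)\in O(D^\beta)$. Finally, $d_{\m a}(n)\leq T(\lceil\log n\rceil)$
for $n\geq 2$.
\end{proof}

\section{Growth rates of arbitrary finite algebras}\label{main_sec}

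We can now prove the dichotomy.

\begin{thm}\label{main}
Let $\m a$ be a finite algebra with $q>1$ elements.
\begin{enumerate}
\item If $\m a$ is cube-perfect, then $d_{\m a}(n)\in\Omega(\log n)$ and
$d_{\m a}(n)\in O((\log n)^\beta)$ for every $\beta>1$. In particular,
$d_{\m a}(n)=(\log n)^{1+o(1)}$.
\item If $\m a$ is not cube-perfect, then
$d_{\m a}(n)\geq\dfrac{n-2}{q-1}-1$ for every $n\geq 1$.
\end{enumerate}
\end{thm}

\begin{proof}
Item (1) is Theorem~\ref{upper} together with Theorem~\ref{known}(1).
Item (2) is the contrapositive of Theorem~\ref{small}.
\end{proof}

\begin{cor}
Let $\m a$ be a finite algebra with more than one element.
\begin{enumerate}
\item The growth rate of $\m a$ is $(\log n)^{1+o(1)}$, or lies between a
linear function and a polynomial, or is exponential.
\item If some binary term of $\m a$ has a two-sided unit, then
$d_{\m a}(n)$ is either $(\log n)^{1+o(1)}$ or $\Theta(n)$.
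\item If $\m a$ has a cube term, then it is cube-perfect if and only if
it is perfect.
\end{enumerate}
\end{cor}

\begin{proof}
Zhuk \cite[Theorem~1]{zhuk} proved that the growth rate of a finite
algebra is either bounded above by a polynomial or bounded below by an
exponential function. With Theorem~\ref{main} this gives (1). In (2), the
tuples with at most one entry different from the unit generate $\m a^n$,
so $d_{\m a}(n)\in O(n)$. For (3), compare Theorem~\ref{main} with the
theorem of \cite{paper2} stated in the introduction.
\end{proof}

The slope in Theorem~\ref{main}(2) is close to best possible.

\begin{exmp}
For each $q\geq 3$ there is a $q$-element algebra $\m a$ with
\[
d_{\m a}(n)=\left\lceil\frac{n-1}{q-2}\right\rceil\qquad(n\geq 2).
\]
By Theorem~\ref{known}(2), it is enough to construct a partial algebra
$\m b$ with this growth rate on $B=\{0,\ldots,q-2\}$. Call a nonempty set
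$X\subseteq B^g$, $g\geq 1$, \emph{spanning} if $\mathbb Q^X$ is spanned
by the indicator functions of the sets $\{x\in X: x_i=b\}$. Take as
partial operations all maps from spanning sets to $B$.

The tuples in $B^g$ with at most one nonzero entry form a spanning set
$X$ of size $1+g(q-2)$, and the $g$ coordinate functions generate
$\m b^X$. This gives the upper bound.

Conversely, suppose that $G$ generates $\m b^n$. Let
$W\leq\mathbb Q^n$ be spanned by the constant function $1$ and the
indicator functions of the fibers of the members of $G$. Then
$\dim W\leq 1+|G|(q-2)$. By the definition of a spanning set, the tuples
all of whose fibers have indicator functions in $W$ form a subuniverse.
It contains $G$, so it is all of $B^n$. Hence $W=\mathbb Q^n$, and
$n\leq 1+|G|(q-2)$.
\end{exmp}

By Theorem~\ref{main}, the question from \cite{paper1} now comes down to
the following one, which we leave open: does every finite cube-perfect
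algebra satisfy $d_{\m a}(n)\in O(\log n)$?

\end{document}
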